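# Frozen turbulence throughout the Benjamin–Feir unstable region of the Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frozen turbulence is a spatially disordered, defect-free modulation that travels rigidly. Montagne et al. observed it in wound-up states of the one-dimensional Complex Ginzburg-Landau equation and explained it with a truncated phase equation. We prove that it exists in the full equation for all coefficients beyond the Benjamin–Feir–Newell line. Every wave of small nonzero wavenumber carries a pulse of Shil'nikov type, and these pulses can be chained irregularly. On every long ring, and for each winding number in an extensive range, the number of rigidly moving states is at least exponential in the length. On the stable side of the line, arbitrarily weak frozen turbulence is impossible. The key step is a recursion with positive coefficients, which shows that a splitting beyond all orders never vanishes. The results concern existence, not stability.

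## I. INTRODUCTION

### A. The equation and its rigidly moving states

Extended systems close to a supercritical Hopf bifurcation are described by the Complex Ginzburg-Landau Equation (CGLE) [3]. In one dimension it reads

$$\partial_tA=A+(1+ic_1)\partial_x^2A-(1+ic_2)|A|^2A .\tag{1.1}$$

Its traveling waves are $\sqrt{1-k^2}\,e^{i(kx-\omega_kt)}$, with $\omega_k=c_2+(c_1-c_2)k^2$. All of them are unstable when $1+c_1c_2<0$, that is, beyond the Benjamin–Feir–Newell (BFN) line. On a ring of length $L$, a field without zeros (*defects*) has an integer winding number $\nu$, its total phase increment divided by $2\pi$.

We call *rigid state* a nowhere vanishing solution of the form

$$A=e^{-i\omega t}f(\xi),\qquad \xi=x-vt,\tag{1.2}$$

and we call $(|f|^2,f'/f)$ its *modulation*. Periodic modulations give the quasiperiodic states of Ref. [1]. By *frozen turbulence* we mean a bounded modulation that is recurrent but not periodic. Recurrent means that it returns arbitrarily close to its value at $\xi=0$ for arbitrarily large $|\xi|$.

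### B. The problem of frozen turbulence

Montagne and coworkers [1,2] found frozen turbulence in simulations with $\nu\ne0$. To justify it they truncated a phase equation and applied results of Chang et al. [4] on the Kawahara equation. This requires slow modulations, and it drops a term that they estimated to be as large as some of those retained. They also suggested that disordered states should be exponentially numerous in $L$.

The exact equation for $f$ [5,6] has since been studied numerically in detail, both for pulses [7] and for periodic modulations [8]. Periodic modulations have been constructed rigorously near the uniform oscillation [9]. Other analytical work treats nearly integrable limits [10] or arrays of Nozaki–Bekki holes [11]. Van Baalen [12] justified the phase description near the BFN line, for $\nu=0$ and restricted $L$.

There are two general local routes to spatial chaos. The first is the theorem of Ibáñez and Rodríguez on a triple zero eigenvalue [13], used for other Ginzburg-Landau problems in [14]. In the unstable region of (1.1) it can reach only a thin layer along the BFN line.

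The second is the Hopf-zero bifurcation [15]. Baldomá, Ibáñez and Seara [17], building on [16], proved that it produces Shil'nikov orbits provided certain Stokes constants do not vanish. These constants depend on the whole nonlinearity, and they have been checked in particular models with computer assistance [18]. We take the second route and settle the required nondegeneracy by hand, for all coefficients at once. We know of no earlier proof of frozen turbulence covering the unstable region, nor of a count at prescribed $L$ and $\nu$.

### C. Results and outline of the paper

**Theorem 1.** *Let $1+c_1c_2<0$. There are $k_0,C>0$ such that, for every $0<|k|<k_0$, there is a velocity $|v|\le C|k|$ for which the following rigid states exist, with $\omega=\omega_k-kv$.*

1. *A pulse, whose modulation is not constant and tends to that of the wave $k$ as $\xi\to\pm\infty$.*
2. *For suitable $T,l>0$ and every sequence $(e_j)\in\{0,1\}^{\mathbb Z}$, a train of near copies of this pulse whose $j$th spacing is within $l/10$ of $T+e_jl$. These trains include frozen turbulence.*

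*All these states satisfy $\big||A|-1\big|+|\partial_xA|\le C|k|$.*

**Theorem 2.** *Let $1+c_1c_2<0$ and $0<k_1<k_2<k_0$. There are $\gamma>0$ and $L_0$ with the following property. For every $L\ge L_0$ and every integer $\nu$ with $k_1\le2\pi|\nu|/L\le k_2$, the ring of length $L$ carries at least $e^{\gamma L}$ rigid states of winding number $\nu$. They are distinct modulo translations and phase rotations, their modulations have least period $L$, and they satisfy $\big||A|-1\big|+|\partial_xA|\le C|\nu|/L$ with $C=C(c_1,c_2)$.*

**Theorem 3.** *Let $c_1\neq c_2$ and $|k|<1$, and assume that $1+c_1c_2>0$ or $k\ne0$. There is $\epsilon>0$ such that no frozen turbulence, of any velocity and frequency, satisfies $\big||A|^2-1+k^2\big|+|\partial_xA/A-ik|\le\epsilon$ everywhere.*

Thus, for $c_1\ne c_2$, the BFN line is exactly the threshold for arbitrarily weak frozen turbulence.

Section II reduces the problem to a three-dimensional flow. Section III constructs the pulses. Section IV chains them, on the line and on a ring. Section V proves Theorem 3, and Section VI gives final remarks. An Appendix contains the local estimates near a saddle-focus.

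## II. RIGID STATES NEAR THE UNIFORM OSCILLATION

### A. The spatial dynamical system

Set

$$a=-\frac{1+c_1c_2}{1+c_1^2},\qquad b=\frac{c_2-c_1}{1+c_1^2},\qquad w=\frac{v}{1+c_1^2},$$

and write $R=|f|^2$ and $Q=f'/f=\kappa+iq$. Substituting (1.2) in (1.1) gives

$$R'=2\kappa R,\qquad Q'=-Q^2-w(1-ic_1)Q-\frac{1+i\omega}{1+ic_1}+(-a+ib)R.\tag{2.1}$$

Conversely, a solution with $R>0$ determines $f$ up to a constant phase.

Until Section V we assume $a>0$, which forces $b\neq0$. By complex conjugation and reflection we may take $b>0$ and $k>0$. Put $m=b/a$, $\omega=\omega_k-kv$ and $S=R-1+k^2$. Then

$$\begin{aligned}
S'&=2\kappa(1-k^2+S),\\
\kappa'&=q^2-k^2-\kappa^2-aS-w[\kappa+c_1(q-k)],\\
q'&=-2\kappa q+bS-w[q-k-c_1\kappa].
\end{aligned}\tag{2.2}$$

We parametrize the velocity by $\sigma$, and define $h$, through

$$w=\sigma mk,\qquad h=1-\tfrac12\sigma(1+mc_1).$$

We keep $|\sigma|\le\sigma_0$, with $\sigma_0$ so small that $|\sigma|$ and $|h-1|$ are at most $1/20$. It will be reduced once more in Section III C. In Sections II and III, $k$ is small and all estimates are uniform in $\sigma$.

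Two fixed points matter. The point $P_+$, with $S=\kappa=0$ and $q=k$, is the wave $k$. The point $P_-$ has $\kappa=0$, $q=k_-=k(1-2h)$ and $S=w(k_--k)/b$.

### B. Normal form

Let $\Omega_0=\sqrt{2a}$, $X_0=q+m\kappa$ and $Y=\kappa+i\sqrt{a/2}\,S$. Exactly,

$$\begin{aligned}
X_0'&=m(X_0^2-k^2)-w(1+mc_1)(X_0-k)+(1+m^2)(m\kappa^2-2X_0\kappa+wc_1\kappa),\\
Y'&=i\Omega_0Y+q^2-k^2-\kappa^2-w[\kappa+c_1(q-k)]+i\Omega_0\kappa(S-k^2).
\end{aligned}$$

A quadratic near-identity change of variables, with $k$ and $w$ counted as variables, removes all quadratic terms that do not commute with rotations of $Y$. Up to cubic terms, the right-hand sides become

$$m(X_0^2-k^2)-w(1+mc_1)(X_0-k)+\tfrac12m(1+m^2)|Y|^2,$$

$$\big[i\Omega_0-mX_0-\tfrac12w(1-mc_1)\big]Y .$$

Write the new variables as $k(X+1-h)$ and $k\sqrt{2/(1+m^2)}\,\zeta$, and let a dot denote the derivative in $\tau=mk\xi$. We obtain

$$\dot X=X^2-h^2+|\zeta|^2+kg_1,\qquad 
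\dot\zeta=\Big(\frac{i\Omega_0}{mk}-X-\sigma\Big)\zeta+kg_2.\tag{2.3}$$

On bounded sets, $g_1$, $g_2$ and their first derivatives are bounded uniformly in $k$. There $S,\kappa,q=O(k)$, and

$$q/k-1=X-h-m\sqrt{2/(1+m^2)}\;\mathrm{Re}\,\zeta+O(k).\tag{2.4}$$

Moreover $\zeta=O(k)$ wherever $S,\kappa=O(k^2)$.

The points $P_\pm$ lie at $(X,\zeta)=(\pm h,0)+O(k)$. In the variable $\xi$, the eigenvalues at $P_+$ are $\lambda$ and $-\rho\pm i\Omega$, with

$$\lambda=mk[2h+O(k)],\qquad \rho=mk[h+\sigma+O(k)],\qquad \Omega=\Omega_0+O(k^2).\tag{2.5}$$

Hence Shil'nikov's inequality $\lambda>\rho>0$ holds. Likewise, $P_-$ is hyperbolic with a one-dimensional stable manifold.

Consider the boxes $B_\pm=\{|X\mp1|\le\frac12,\ |\zeta|\le\frac14\}$. By (2.3), the flow is transverse to all their faces. It enters $B_-$ through the two flat faces and leaves through the curved one. It enters $B_+$ through the curved face and leaves through the flat ones. In $B_\pm$, let $\delta=(\delta X,\delta\zeta)$ be the displacement from $P_\pm$.

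**Lemma 1.** *A nonconstant orbit that remains in $B_-$ tends to $P_-$, with $|\delta\zeta|<|\delta X|$. An orbit that remains in $B_+$ tends to $P_+$, and $\int|\delta|\,d\tau\le C$ over its stay, uniformly in $k$. Both branches of the unstable manifold of $P_+$ leave $B_+$.*

*Proof.* Let $V=|\delta\zeta|^2-\delta X^2$. The fast rotation does not contribute to $\dot V$, and in $B_\pm$

$$\mp\dot V\ge\tfrac9{10}|\delta\zeta|^2+2\,\delta X^2-\tfrac32|\delta X||\delta\zeta|-O(k)|\delta|^2\ge\tfrac14|\delta|^2 .$$

If an orbit remains in the box, then $\int|\delta|^2d\tau<\infty$, so $\delta\to0$ and $V\to0$. For a nonconstant orbit this means $V<0$ in $B_-$ and $V>0$ in $B_+$.

In $B_+$ we also have $\dot V\le-V/4$. Thus $\int_\tau^\infty|\delta|^2\le4V(\tau)\le Ce^{-\tau/4}$, with $\tau$ counted from the entry. The Cauchy–Schwarz inequality on unit intervals gives the stated bound. Finally, $V<0$ on the unstable branches of $P_+$, so they cannot remain in $B_+$. ∎

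## III. PULSES ON A TRAVELING WAVE

If $g_1$ and $g_2$ are dropped from (2.3), the axis $\zeta=0$ joins $P_+$ to $P_-$. We first prove that this connection is broken in the exact system. The use of complex time and divergent series for this purpose goes back to [19] (see also [16]). The passage to the limit of merging fixed points is in the spirit of Glutsyuk [20].

### A. A divergent series

Let $q_c=k(1-h)$, $\ell=kh$ and $p=(q-k)(q-k_-)=(q-q_c)^2-\ell^2$. Introduce $u=(u_1,u_2)$ and $D$ by

$$S=\frac wb(q-k)+pu_1,\qquad\kappa=pu_2,\qquad D=bu_1+(wc_1-2q)u_2.\tag{3.1}$$

Then $q'=pD$. With the new time $dz=D\,d\xi$, system (2.2) becomes $dq/dz=p$ and $du/dz=F(u,q,k,w)$, where

$$\begin{aligned}
F_1&=2u_2(1-k^2+S)/D-w/b-2(q-q_c)u_1,\\
F_2&=(1-au_1-wu_2-pu_2^2)/D-2(q-q_c)u_2 .
\end{aligned}\tag{3.2}$$

Let $u^0=(1/a,0)$. The function $F$ is holomorphic near $(u^0,0,0,0)$ and vanishes at that point. There $\partial_uF$ has eigenvalues $\pm i\beta$, with $\beta=\Omega_0/m$.

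**Lemma 2.** *The equation $q^2\,du/dq=F(u,q,0,0)$ has no solution holomorphic at $q=0$ with $u(0)=u^0$.*

*Proof.* Suppose there is one. Its Taylor coefficients are uniquely determined, because $\partial_uF$ is invertible. The equation is invariant under $(q,u_1,u_2)\to(-q,u_1,-u_2)$. So $u_1$ and $D$ are even in $q$, and $D(0)=m$.

Therefore $\xi=\int dq/(q^2D)$ contains no logarithm and can be chosen odd in $q$. Inverting it gives a solution of (2.2), with $k=w=0$, that is holomorphic at $\xi=\infty$. In it, $S$ is even with $S\sim1/(am^2\xi^2)$, and $J=Rq$ vanishes at infinity.

Let $E=R(\kappa^2+q^2)$. From (2.2),

$$S''=2E-2aSR,\qquad E'=2bSJ-aSS',\qquad J'=bSR.$$

Eliminating $E$ gives (compare [9])

$$S'''+2aS'+6aSS'=4bSJ,\qquad J'=b(S+S^2).\tag{3.3}$$

Put $\eta^2=-2a\xi^2$ and expand

$$S=-\sum_{n\ge1}s_n\eta^{-2n},\qquad r_n=\sum_{i+j=n}s_is_j .$$

Then $s_1=2/m^2$, $r_1=0$, and $J=b\xi\sum_n(s_n-r_n)\eta^{-2n}/(2n-1)$. The first equation of (3.3) yields

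$$2ns_n=(2n-2)(2n-1)2n\,s_{n-1}+3nr_n+m^2\sum_{i+j=n+1}\frac{s_i(s_j-r_j)}{2j-1}.$$

For $n\ge2$, separate the terms with $i=1$ or $j=1$ and use $m^2s_1=2$. This gives

$$\begin{aligned}
\Big(2n-2-\frac2{2n-1}\Big)(s_n-r_n)={}&(2n-2)(2n-1)2n\,s_{n-1}+(n+2)r_n\\
&+m^2\sum_{\substack{i+j=n+1\\ i,j\ge2}}\frac{s_i(s_j-r_j)}{2j-1}.
\end{aligned}\tag{3.4}$$

The right side involves only $s_1,\dots,s_{n-1}$. The factor on the left lies between $0$ and $2n-2$. By induction, $s_n\ge r_n\ge0$ and $s_n\ge2n(2n-1)s_{n-1}$. Hence

$$s_n\ge(2n)!/m^2 ,$$

and the series diverges. This is a contradiction. ∎

The coefficients $c_1,c_2$ enter (3.4) only through $m^2>0$. For this reason the argument covers the entire unstable region.

### B. Breaking of the axial connection

Let $\Gamma$ be the branch of the unstable manifold of $P_+$ that starts with $q<k$.

**Lemma 3.** *For small $k$, the orbit $\Gamma$ travels from $P_+$ into $B_-$ with $q$ decreasing and $\zeta=O(k)$. It then leaves $B_-$.*

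*Proof. Complex solutions.* Take $q(z)=q_c-\ell\coth\ell z$, which solves $dq/dz=p$. Let $d(z)$ be the distance from $\mathrm{Im}\,z$ to $(\pi/\ell)\mathbb Z$. For $\iota=\pm1$ define

$$\mathcal D_\iota=\{z:\ \iota\,\mathrm{Re}\,z+d(z)>M\}.$$

These domains stay at distance at least $M/\sqrt2$ from the poles of $q$, so $|q|\le C(k+1/M)$ on them. Since $d$ is 1-Lipschitz, $\mathcal D_\iota$ contains the rays issuing from each of its points in the directions $e_\pm=\iota\mp i$.

Let $y_\pm$ be the components of $u-u^0$ along conjugate eigenvectors of $\partial_uF$. Then $dy_\pm/dz=\pm i\beta y_\pm+G_\pm$, with

$$|G|\le C(|y|^2+|q|+k),\qquad|\partial_yG|\le C(|y|+|q|+k).$$

A holomorphic function on $\mathcal D_\iota$ with $|y|\le\epsilon$ solves this system if and only if

$$y_\pm(z)=-e_\pm\int_0^\infty e^{\mp i\beta e_\pm t}\,G_\pm(z+e_\pm t)\,dt.\tag{3.5}$$

The kernel has modulus $e^{-\beta t}$. Fix $\epsilon$ small and then $M$ large. For all small $k$, the right side of (3.5) is a contraction of the ball $\sup|y|\le\epsilon$. Call the resulting solutions $u^\iota$.

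By uniqueness, $u^\iota$ has period $i\pi/\ell$ and commutes with complex conjugation. It is therefore real on the line $z=z_0+t$, where $z_0=i\pi/2\ell$ and $t$ is real. On that line $q=q_c-\ell\tanh\ell t$.

For small $k$, the solution $u^{-}$ is defined for $\ell t\le1$ and describes an initial arc of $\Gamma$. The solution $u^{+}$ is defined for $\ell t\ge-1$ and describes a final arc of a stable branch $\tilde\Gamma$ of $P_-$. By (3.1), on both arcs

$$\zeta=O(k),\qquad X=-h\tanh\ell t+O(k).$$

So both arcs enter $B_-$ through the face $X=-1/2$. This proves the first assertion.

*The two arcs do not match.* Suppose that $u^-(z_0)=u^+(z_0)$ along a sequence of parameters with $k\to0$. The set $\mathcal D_{-1}\cap\mathcal D_{1}$ consists of a square centered at $z_0$ and its translates by the period. By uniqueness for the differential equation, $u^-=u^+$ on all of it.

The two solutions thus define one holomorphic function on $\{|\mathrm{Re}\,z|+d(z)>M\}$, bounded independently of $k$. This set contains $\{|z|>M,\ |\mathrm{Im}\,z|\le\pi/2\ell\}$. Also $q(z)\to-1/z$ as $k\to0$.

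By Montel's theorem, a subsequence converges to a bounded holomorphic solution of $du/dz=F(u,-1/z,0,0)$ on $|z|>M$. Its singularity at infinity is removable. As a function of $q=-1/z$, it solves the equation of Lemma 2, and that equation forces $u(0)=u^0$. This is impossible. Hence $u^-(z_0)\ne u^+(z_0)$ for all small $k$.

*Exit from the box.* Suppose that $\Gamma$ remains in $B_-$. Both $\Gamma$ and $\tilde\Gamma$ enter with $\delta X>0$. By Lemma 1, both tend to $P_-$ inside the half-cone $|\delta\zeta|<\delta X$. They are then the same branch of its one-dimensional stable manifold.

The point of $\tilde\Gamma$ with $z=z_0$ has $X=O(k)$, so it lies on the part of $\Gamma$ before $B_-$. There $q$ is monotone, and $q=q_c$ only at $z_0$. This gives $u^-(z_0)=u^+(z_0)$, a contradiction. ∎

### C. Return to the traveling wave

**Lemma 4.** *If $\sigma_0$ and then $k$ are small enough, $\Gamma$ returns to $B_+$ for every $|\sigma|\le\sigma_0$, at a point continuous in $\sigma$. For $\sigma=\sigma_0$ it then leaves through $X=1/2$, and for $\sigma=-\sigma_0$ through $X=3/2$. For some intermediate $\sigma$ it remains in $B_+$ and is homoclinic to $P_+$. Whenever it remains in $B_+$, it stays in a bounded region of $(X,\zeta)$ independent of $k$, and*

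$$\Delta=\int_{-\infty}^{\infty}(q-k)\,d\xi<0 .\tag{3.6}$$

*Proof.* Up to errors $O(k)$, the variables $X$ and $y=|\zeta|^2$ obey

$$\dot X=X^2-h^2+y,\qquad\dot y=-2(X+\sigma)y.\tag{3.7}$$

The orbit enters $B_-$ with $y=O(k^2)$ and leaves with $y=1/16$. Its time in $B_-$ therefore tends to infinity as $k\to0$. Place the exit at $\tau=0$.

Along any sequence of parameters with $k\to0$, a subsequence of $(X,y)$ converges locally uniformly to a solution of (3.7). The limit has $y(0)=1/16$ and lies in the box for all $\tau\le0$. For $H=h^2-X^2-y/2$ we have

$$\dot H=2XH+\sigma y .\tag{3.8}$$

Since $H$ is bounded and $X\le-1/2$ for $\tau\le0$,

$$H(\tau)=\sigma\int_{-\infty}^\tau\exp\Big(2\int_{\tau'}^{\tau}X\Big)\,y(\tau')\,d\tau' .$$

So $H(0)=O(\sigma)$, and $H$ has the sign of $\sigma$ at all times.

For $\sigma=0$ the limit follows the arc $y=2(1-X^2)$, on which $\dot X=y/2$. It enters $B_+$ transversally at $y=1/16$ and $X=\sqrt{31/32}$. By continuous dependence, every limit with $|\sigma|\le\sigma_0$ also enters through the curved face, in bounded time, if $\sigma_0$ is small. The same is then true of $\Gamma$ for small $k$. All crossings are transverse, so the entry point is continuous in $\sigma$.

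Now take $\sigma=\pm\sigma_0$. In $B_+$, Eq. (3.8) makes $|H|$ grow exponentially, so the limit must leave the box.

- If $\sigma>0$, then $H>0$ and $X<h$. The exit is at $X=1/2$.
- If $\sigma<0$, then $H<0$. Since $H>0$ on the face $X=1/2$, the exit is at $X=3/2$.

By transversality, $\Gamma$ has the same exits for small $k$. The sets of $\sigma$ giving the two exits are open, disjoint and nonempty. So for some $\sigma$ the orbit remains in $B_+$, and it tends to $P_+$ by Lemma 1.

Finally, $m\Delta=\int(q/k-1)\,d\tau$. The arc before $B_-$ contributes negatively. In $B_-$ the integrand is less than $-1$ by (2.4), over a time that diverges as $k\to0$. The transit to $B_+$ contributes $O(1)$. So does the final stay in $B_+$, by Lemma 1. Hence $\Delta<0$ for small $k$. ∎

This proves the first part of Theorem 1. We fix $k_0$ so that the lemmas above hold and $\rho/\Omega<1/10$ for $0<k<k_0$.

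## IV. FROZEN TURBULENCE

### A. One excursion

Fix $\bar k\in(0,k_0)$ and write $\alpha=(k,\sigma)$. Constants may now depend on $\bar k$. We follow Shil'nikov's construction [21], keeping track also of length and phase.

Near a homoclinic parameter $\bar\alpha=(\bar k,\bar\sigma)$ given by Lemma 4, the Appendix provides analytic coordinates $(Z,U)\in\mathbb C\times\mathbb R$ at $P_+$. In them the stable manifold is $U=0$, and $\Gamma$ leaves along $Z=0$, $U>0$. Choose a small cylinder $|Z|,|U|\le\epsilon$ inside $B_+$ that meets the homoclinic orbit only along its two tails. For nearby $\alpha$, the orbit $\Gamma$ comes back to the cylinder at

$$Z=\epsilon e^{i\theta_0(\alpha)},\qquad U=\mu(\alpha).$$

The function $\mu$ is analytic, and $\mu(\bar\alpha)=0$.

*We can choose $\bar\sigma$ so that $\mu(\bar k,\cdot)$ has a zero of odd order there.* If $\mu=0$, the orbit remains in $B_+$. If $\mu$ is small and nonzero, the orbit follows the unstable branch selected by the sign of $\mu$, and leaves $B_+$ through the same face as that branch.

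So the closed set of $\sigma$ for which $\Gamma$ remains in $B_+$ is locally the zero set of an analytic function. Its accumulation points form an open and closed subset of $[-\sigma_0,\sigma_0]$ that omits the endpoints. The set is therefore finite. By Lemma 4, the exit face changes across one of its points, and there $\mu$ changes sign. We take this point as $\bar\sigma$.

Let $n$ be a large integer. Consider an orbit that enters the cylinder at

$$Z=\epsilon e^{i(\theta_0+\vartheta)},\qquad U=\epsilon e^{-\lambda T},\qquad T=2\pi n/\Omega+O(1).$$

Put $\varepsilon_n=e^{-\gamma_0n}$, with $\gamma_0>0$ so small that $e^{-\rho T}$ and $e^{-(\lambda-\rho)T}$ are $o(\varepsilon_n)$. Assume $|\vartheta|\le\varepsilon_n$. The Appendix shows that the excursion to the next entry satisfies

$$\begin{aligned}
\vartheta_{\rm next}&=o(\varepsilon_n),\\
U_{\rm next}&=\mu+\epsilon|c|e^{-\rho T}\,[\sin(\Omega T+\chi)+O(\varepsilon_n)],\\
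\text{length}&=T+t_0+O(\varepsilon_n),\\
\int(q-k)\,d\xi&=\Delta+O(\varepsilon_n).
\end{aligned}\tag{4.1}$$

Here $c\ne0$, $\chi$, $t_0$ and $\Delta$ are smooth functions of $\alpha$, and $\Delta(\bar\alpha)<0$ is the integral (3.6). All errors are continuous in $(\vartheta,T,\alpha)$.

### B. Trains of pulses on the line

Given symbols $e_j\in\{0,1\}$, we look for successive entries $(\vartheta_j,T_j)$ with

$$T_j=T^0+\frac{2\pi e_j+\psi_j}{\Omega},\qquad T^0=\frac{2\pi n-\chi}{\Omega},\qquad|\psi_j|\le\tfrac12,\quad|\vartheta_j|\le\varepsilon_n.$$

Define

$$\hat\mu=\frac{\mu\,e^{\rho T^0}}{\epsilon|c|},\qquad W_j=e^{\rho(T_j-T^0)}\in[\tfrac12,2].$$

By (4.1), the excursions join into one orbit exactly when

$$\vartheta_{j+1}=\Theta_j,\qquad\sin\psi_j=-\hat\mu W_j+E_j .\tag{4.2}$$

Here $\Theta_j=o(\varepsilon_n)$ and $E_j=O(\varepsilon_n)$ are continuous functions of $\vartheta_j,\psi_j,\psi_{j+1}$ and $\alpha$. The term $\epsilon e^{-\lambda T_{j+1}}$ has been absorbed in $E_j$, which is possible because $\lambda>\rho$.

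At $\alpha=\bar\alpha$ we have $\hat\mu=0$. Then (4.2) is a fixed-point equation for a continuous self-map of a product of compact intervals. The Schauder–Tychonoff theorem gives a solution for every sequence $(e_j)$. Its spacings are $T^0+t_0+2\pi e_j/\Omega+O(\varepsilon_n)$.

The entry points of all these orbits form a compact invariant set of the return map, which factors onto the full shift on two symbols. Take a minimal subset of the preimage of an aperiodic minimal subshift. It consists of recurrent, nonperiodic orbits. All the orbits lie close to $\Gamma$, so $S,\kappa,q=O(k)$ with the constants of Section II. Theorem 1 is proved.

### C. Prescribed length and winding number

A rigid state fits on the ring when its modulation has period $L$ and $\int_0^Lq\,d\xi=2\pi\nu$. We meet these two conditions by adjusting the two parameters $k$ and $\sigma$.

*The parameter window.* By the Weierstrass preparation theorem and Puiseux's theorem, there is an integer $d\ge1$ such that

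$$\mu(\bar k+s^d,\sigma)=(\text{nonvanishing factor})\times\prod_i\big(\sigma-\sigma_i(s)\big).$$

The $\sigma_i$ are holomorphic near $s=0$, with $\sigma_i(0)=\bar\sigma$. Their number is odd, and the nonreal ones occur in conjugate pairs. So some real branch $\sigma_*(s)$ has odd multiplicity. For some $K$, distinct branches differ by at least $s^K$ when $s>0$ is small.

Let $\bar T=T^0+t_0+\pi/\Omega$, which is of order $n$. Along the curve $\alpha=(\bar k+s^d,\sigma_*(s))$, the expression $s^d+\Delta/\bar T$ is negative at $s=0$. It is positive at $s^d=C/n$ for large $C$. Choose a zero $s_*$ between these values, and let $\bar T_*$ be the value of $\bar T$ there. Since $\Delta(\bar\alpha)\neq0$, the number $s_*$ is of exact order $n^{-1/d}$. Our window is

$$\alpha=(\bar k+s^d,\ \sigma_*(s)+r),\qquad|s-s_*|\le n^{-2},\qquad|r|\le r_*=s_*^{K+3d}.$$

For large $n$ it has three properties.

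1. Its diameter is $O(n^{-2})$. Hence $\bar T=\bar T_*+O(1/n)$ in it.
2. On the sides $r=\pm r_*$, the function $\mu$ has opposite signs, and $|\mu|$ exceeds a negative power of $n$. Hence $|\hat\mu|>1/10$ there.
3. On the sides $s=s_*\pm n^{-2}$,
$$s^d+\Delta/\bar T_*=\pm d\,s_*^{d-1}n^{-2}[1+o(1)]+O(n^{-3}).$$
This has sign $\pm$ and modulus at least $n^{-3}$, because $s_*^{d-1}$ is of order $n^{-1+1/d}$.

*The closing conditions.* Fix a large $n$, and let

$$L\ge n^5,\qquad|2\pi\nu/L-\bar k|\le n^{-4},\qquad N=\lfloor L/\bar T_*\rfloor .$$

Take any $N$-periodic sequence $(e_j)$ with exactly $\lfloor N/2\rfloor$ ones per period, and read indices modulo $N$. By (4.1) and property 1, the total length is $L$ exactly when

$$\frac1N\sum_j\psi_j+E'=0 .\tag{4.3}$$

Here $E'=O(1/n)$ is continuous in all the unknowns. Given (4.3), the winding number is $\nu$ exactly when

$$\Phi:=k-\frac{2\pi\nu}L+\frac1L\sum_j\int_j(q-k)\,d\xi=0,\tag{4.4}$$

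where $\int_j$ runs over the $j$th excursion. Throughout the window,

$$\Phi=s^d+\Delta/\bar T_*+O(n^{-4}).$$

Let $\tilde\mu$ be the point of $[-\frac1{10},\frac1{10}]$ nearest to $\hat\mu$, and set

$$\Psi_j=\arcsin(-\tilde\mu W_j+E_j).$$

Then $|\Psi_j|<1/2$. If $\tilde\mu=\pm1/10$, then $\mp\Psi_j\ge1/25$ for every $j$. Consider the $2N+2$ continuous functions

$$\vartheta_{j+1}-\Theta_j,\qquad\psi_j-\Psi_j,\qquad\frac1N\sum_j\Psi_j+E',\qquad\Phi ,$$

paired respectively with the variables $\vartheta_{j+1}$, $\psi_j$, $r$ and $s$. Each function has opposite signs on the two faces where its variable is extreme. For the last two functions this follows from properties 2 and 3.

By the Poincaré–Miranda theorem, such functions have a common zero. At that zero $|\tilde\mu|<1/10$, since otherwise the third function could not vanish. So $\tilde\mu=\hat\mu$, and (4.2)–(4.4) all hold. We have obtained a rigid state of length $L$ and winding number $\nu$.

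*Counting.* A rigid state with nonconstant periodic modulus determines $v$ and $\omega$. These determine $\alpha$ in the window, because the other root of $\omega=\omega_k-kv$ is $k_-<0$. The entries of the orbit into the cylinder then determine $(e_j)$ up to a cyclic shift.

Discard the sequences with a period smaller than $N$, of which there are at most $N2^{N/2}$. This leaves at least

$$\frac1N\left[\binom N{\lfloor N/2\rfloor}-N2^{N/2}\right]\ \ge\ \exp\Big(\frac{\ln2}{2\bar T_*}\,L\Big)$$

inequivalent states of least period $L$, when $L$ is large.

This proves the assertion for $2\pi\nu/L$ in a neighborhood of $\bar k$. Finitely many such neighborhoods cover $[k_1,k_2]$, and reflection gives negative $\nu$. The bound on the modulation holds because the orbits lie close to $\Gamma$. Theorem 2 is proved.

## V. ABSENCE OF WEAK FROZEN TURBULENCE

We now prove Theorem 3. We use (2.1), with $a$ of either sign and with $b\neq0$. Take $\epsilon\le1$, so that $|\kappa|\le1$ and $R\le2$.

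*Large velocities.* Differentiating (2.1) gives

$$Q''=-[2Q+w(1-ic_1)]Q'+2(-a+ib)\kappa R .$$

Let $V=|Q'|^2-\kappa^2$. Wherever $V\ge0$,

$$\big|V'+2w|Q'|^2\big|\le K|Q'|^2,\qquad K=6+8\sqrt{a^2+b^2}.$$

Suppose that $|w|\ge K$, and that $V\ge0$ and $Q'\ne0$ at some point. Then $V$ becomes positive and grows exponentially in one of the two directions of $\xi$. This is impossible, because $Q'$ is bounded by (2.1).

Hence $\kappa=0$ implies $Q'=0$, which means that the orbit is a fixed point. Every other orbit has strictly monotone $R$ and is not recurrent.

*Bounded velocities.* If the theorem failed, there would be examples with $\epsilon\to0$ and with $w$ converging to a finite limit. In each of them, $Q'$ differs by $O(\epsilon)$ from the constant obtained by putting $R=1-k^2$ and $Q=ik$ in (2.1). Since $Q$ is bounded, that constant is $O(\epsilon)$. So the parameters converge to values at which the wave $k$ is a fixed point.

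The linearization at that point has trace $-2w$. For $w=0$, its characteristic polynomial in $\Lambda$ is

$$\Lambda^3+(2aR+4k^2)\Lambda-4bkR,\qquad R=1-k^2 .$$

Three eigenvalues on the imaginary axis would require $w=0$, $k=0$ and $a\ge0$. The hypotheses exclude this, so the center manifold has dimension at most two.

For nearby parameters, every orbit that stays near the fixed point lies on the parameter-dependent center manifold. By the Poincaré–Bendixson theorem, a recurrent orbit on it is periodic or constant. This contradiction proves Theorem 3.

## VI. FINAL REMARKS

The description of frozen turbulence in Ref. [1], as irregularly spaced Shil'nikov pulses, holds in the CGLE itself for all $1+c_1c_2<0$. This includes coefficients far from the BFN line, where simulations show defect turbulence. There the pulses oscillate on a length $2\pi/\Omega_0$ that is not large, and a gradient expansion of the phase is not justified. Theorem 2 also shows that a single winding number labels exponentially many distinct exact states, each of which keeps that winding number for all times.

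We have not shown that these states are attractors. They contain long stretches of an unstable wave, and we expect them to be unstable. The stability of the denser trains seen in simulations remains open, and our results do not determine the critical winding number of Ref. [1].

The constants $k_0$ and $\gamma$ are not explicit, and winding numbers of order $o(L)$ are not covered. Theorem 3 leaves open whether frozen turbulence of finite amplitude exists on the stable side of the BFN line, as proposed in [1].

## APPENDIX: PASSAGE NEAR THE SADDLE-FOCUS

We use a standard normal form [21] and recall its construction. Let $\Lambda=-\rho+i\Omega$. Straighten the stable and unstable manifolds of $P_+$, and linearize the flow on each of them by Poincaré's theorem.

Along $U=0$, the normal variational equation is $\delta U'=[\lambda+g(Z)]\delta U$, with $g(0)=0$. Multiplying $U$ by $\exp\int_0^\infty g(e^{\Lambda\xi}Z)\,d\xi$ removes $g$.

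Along $Z=0$, the normal variational equation is a regular singular system in $U$. Its exponents differ by the noninteger $2i\Omega/\lambda$. An analytic linear change of $(Z,\bar Z)$, equal to the identity at $U=0$, therefore makes its coefficients constant.

All these steps are analytic in the parameters. They give

$$Z'=[\Lambda+O(|Z||U|)]Z,\qquad U'=[\lambda+O(|Z||U|)]U.\tag{A1}$$

Start at $Z=\epsilon e^{i\theta}$ and $U=\epsilon e^{-\lambda T}$. For small $\epsilon$, $|Z|$ decreases and the orbit leaves the cylinder through $U=\epsilon$, at a point $Z_{\rm out}$. Since $\lambda>\rho$, the product $|Z|U$ grows at a rate of at least $(\lambda-\rho)/2$. Hence $\int|Z|U\,d\xi=O(|Z_{\rm out}|)$.

Integrating (A1) shows first that the passage length is $T+O(1)$, and so $Z_{\rm out}=O(e^{-\rho T})$. Inserting this bound again gives

$$Z(\xi)=\epsilon e^{i\theta+\Lambda\xi}[1+O(e^{-\rho T})],\qquad U(\xi)=\epsilon e^{\lambda(\xi-T)}[1+O(e^{-\rho T})].\tag{A2}$$

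In particular, the passage length is $T+O(e^{-\rho T})$.

Write $q-k=q_s(Z)+q_u(U)+O(|Z||U|)$, with $q_s(0)=q_u(0)=0$. By (A2), the integral of $q-k$ over the passage is

$$\int_0^\infty q_s(\epsilon e^{i\theta+\Lambda\xi})\,d\xi+\int_{-\infty}^0q_u(\epsilon e^{\lambda\xi})\,d\xi+O(e^{-\rho T}).\tag{A3}$$

Outside the cylinder, the orbit follows $\Gamma$ over a finite length. It re-enters with

$$\theta=\theta_0+O(|Z_{\rm out}|),\qquad U=\mu+\mathrm{Re}(cZ_{\rm out})+O(|Z_{\rm out}|^2).$$

Here $c\ne0$, because the map between the two transverse sections is a local diffeomorphism. The length of this outer part, and its integral of $q-k$, differ by $O(|Z_{\rm out}|)$ from those along $\Gamma$.

Let $t_0$ be the outer length along $\Gamma$, and set $\chi=\theta_0+\arg c+\pi/2$. Let $\Delta(\alpha)$ be the outer integral along $\Gamma$ plus the two integrals in (A3) at $\theta=\theta_0$. At $\bar\alpha$, this sum is the integral (3.6) over the whole pulse. Equations (4.1) follow.
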